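\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{times}
\newenvironment{sciabstract}{\begin{quote} \bf}{\end{quote}}

\title{Shear Viscosity of a Trapped Unitary Fermi Gas at Any Mean Free Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{sciabstract}
Expansion and breathing mode experiments on a unitary Fermi gas respond to the volume integral of the shear viscosity $\eta$. This integral diverges in the dilute edge of the cloud, so the inferred viscosity depends on how the edge is modeled. We show that a twist of the cloud about the axis of a cylindrical trap avoids this difficulty. For the full linearized Boltzmann equation, the mean relaxation time of the twist lies between two convergent integrals of local transport coefficients, at every mean free path. Both bounds are sharp. At high temperature $T$, the relaxation time gives the local viscosity with an error below 1.8\%, from the hydrodynamic to the collisionless regime, with no cutoff or moment closure. We also bound the universal coefficient of the $T^{3/2}$ law from above, which fixes it to better than 0.1\%.
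\end{sciabstract}

A two-component Fermi gas at a broad Feshbach resonance has no interaction length scale, which makes its transport coefficients a benchmark for theories of strongly interacting matter. Its shear viscosity can be written as $\eta=\alpha(\theta)\,\hbar n$, where $n$ is the density and $\theta=T/T_F(n)$ is the temperature in units of the local Fermi temperature. Cao \emph{et al.} measured a trap average of $\alpha$ and observed the high temperature law $\alpha=\alpha_{3/2}\,\theta^{3/2}$~\cite{Cao}.

The coefficient $\alpha_{3/2}$ is harder to obtain than the exponent. In an expanding or breathing cloud the strain rate is uniform, so the dissipation is proportional to $\int d^3\mathbf{x}\,\eta$. Since the viscosity of a dilute gas is independent of density, this integral diverges. It is cut off only by the failure of hydrodynamics in the corona of the cloud~\cite{BruunSmith,SchaferChafin}. Two treatments of the corona gave $\alpha_{3/2}=3.4$ and $2.6$ from the same data, although the statistical error was 1\%~\cite{Cao}.

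Later work has treated the finite mean free path by adding relaxation equations to hydrodynamics. Anisotropic fluid dynamics agrees closely with Boltzmann simulations of the expansion~\cite{BluhmSchafer}, and yields $\alpha_{3/2}=2.77\pm0.21$~\cite{BluhmHou}. Measurements in a box have no corona, and are corrected for the finite collision time with a relaxation model~\cite{LiThomas}. These closures come without error bounds. The theoretical coefficient is known from variational calculations, which bound it from below. One trial function gives $45\pi^{3/2}/(64\sqrt2)=2.768$, and a second raises this value by the factor $193/190$~\cite{BruunSmith,SchaferSecond}.

Here we identify an observable that needs no closure, and we prove an error bound for it that holds at every mean free path. The idea is to fix the stress instead of the strain rate. The dissipation then involves $1/\eta$, weighted by the square of a stress that vanishes in the corona. When that stress is proportional to the equilibrium pressure, the result holds, within narrow limits, even if the entire cloud is collisionless.

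We consider a 50-50 spin mixture of atoms of mass $m$ in a smooth, specularly reflecting cylinder, with the axial potential $m\omega^2z^2/2$. Traps that combine a cylindrical wall with harmonic axial confinement have been realized~\cite{Mukherjee}. At $t=0$, each slice of the cloud rotates about the axis with a small angular velocity $\Omega=\kappa z$. This is the twist mode, previously studied for collisionless and superfluid gases~\cite{Vinas,Grasso}. Let $\ell=xp_y-yp_x$, and let $W(t)$ be the sum of $z\ell$ over all atoms. We define
\begin{equation}
\tau(\lambda)=\int_0^\infty dt\,e^{-\lambda t}\,\frac{W(t)}{W(0)},
\qquad \tau=\lim_{\lambda\to0}\tau(\lambda).
\label{eq:tau}
\end{equation}
The mean relaxation time $\tau$ is the signed area under the decay curve, which may be overdamped or oscillatory.

The value of $\tau$ is easily found in hydrodynamics. To first order in $\kappa$, the twist neither compresses nor heats the gas, and $mn\,\partial_t\Omega=\partial_z(\eta\,\partial_z\Omega)$. We integrate over time and use the equilibrium condition $\partial_zP=-m\omega^2zn$ for the pressure $P$. With no stress at infinity, the total rotation angle $\Theta=\int dt\,\Omega$ obeys $\eta\,\partial_z\Theta=\kappa P/\omega^2$. Inserting this in $\tau=\int dz\,nz\Theta/(\kappa\int dz\,nz^2)$ and integrating by parts gives $\omega^2\tau=\gamma$, where
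\begin{equation}
\gamma\equiv\frac{\int dz\,P^2/\eta}{\int dz\,P}.
\label{eq:gamma}
\end{equation}
The integrals converge rapidly. For a classical gas, the whole region where $n$ is less than a tenth of its central value supplies 0.24\% of the numerator.

To go beyond hydrodynamics, we write the distribution of each spin state as $f_0-(\partial f_0/\partial\epsilon)\,h$, where $f_0(\epsilon)$ is the equilibrium Fermi or Maxwell distribution. The linearized Boltzmann equation is
\begin{equation}
(\partial_t+D+L)\,h=0,\qquad
D=\frac{\mathbf{p}}{m}\cdot\nabla-m\omega^2z\,\frac{\partial}{\partial p_z},
\label{eq:boltzmann}
\end{equation}
with $h(0)=\kappa z\ell$. Only the general properties of the collision operator $L$ are needed~\cite{CollisionNote}. We use the local scalar product
\[
(a,b)=2\int\frac{d^3\mathbf{p}}{(2\pi\hbar)^3}\left(-\frac{\partial f_0}{\partial\epsilon}\right)a\,b,
\]
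for which the momentum flux $\Pi=p_xp_z/m$ satisfies $(\Pi,\Pi)=P$. The exact local viscosity of the kinetic theory and its lowest variational approximation are
\begin{equation}
\eta=(\Pi,L^{-1}\Pi),\qquad \eta_1=\frac{P^2}{(\Pi,L\Pi)}\leq\eta .
\label{eq:eta}
\end{equation}
Let $\gamma_1$ be given by Eq.~\ref{eq:gamma} with $\eta_1$ in place of $\eta$. Our main result is that, for every trap frequency, atom number and cylinder radius,
\begin{equation}
\gamma\;\leq\;\omega^2\tau\;\leq\;\gamma_1 .
\label{eq:main}
\end{equation}
At fixed temperature and central density, $\omega^2\tau$ is a nondecreasing function of $\omega$. It tends to $\gamma$ in the hydrodynamic limit $\omega\to0$ and to $\gamma_1$ in the collisionless limit $\omega\to\infty$. Hence neither bound can be improved.

The proof~\cite{SOM} uses two complementary variational principles, of a type familiar in transport theory~\cite{Variational}. For the lower bound, the trial function is the hydrodynamic flow $\Theta(z)\ell$ found above. For the upper bound, we need a distribution whose free streaming balances the source $z\ell$. Harmonic motion provides one exactly, since
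\begin{equation}
D\,(p_z\ell/m)=-\omega^2z\ell .
\label{eq:identity}
\end{equation}
At each point, $p_z\ell/m$ is a multiple of a shear component of the momentum flux, which is the trial function that defines $\eta_1$. The two trial solutions therefore carry the same stress profile and differ only in their momentum dependence. A rate of the form $\gamma_1$ appears in the method of moments~\cite{Moments}, which is a truncation of the Boltzmann equation. For the twist, Eq.~\ref{eq:main} shows that the error of that truncation is no larger than the error of $\eta_1$ in a uniform gas.

In the high temperature limit, $\eta$ and $\eta_1=15(mk_BT)^{3/2}/(32\sqrt\pi\,\hbar^2)$~\cite{BruunSmith} are independent of position, so $\gamma_1/\gamma=\eta/\eta_1$. To turn Eq.~\ref{eq:main} into a numerical error bound, we need an upper limit on this ratio. For the unitary cross section we find~\cite{SOM}
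\begin{equation}
\frac{193}{190}\;\leq\;\frac{\eta}{\eta_1}\;\leq\;\frac{256}{75\pi}-\frac{396}{5725}\;<\;1.01733 ,
\label{eq:ratio}
\end{equation}
where the left side is the known variational result. The exact coefficient of the Boltzmann theory therefore satisfies
\begin{equation}
2.812\leq\alpha_{3/2}\leq2.817 .
\label{eq:alpha}
\end{equation}

For the Gaussian profile of a classical gas, $\gamma=n_0k_BT/(\sqrt2\,\eta)$, where $n_0$ is the central density. The hydrodynamic formula then assigns to the center of the cloud the viscosity coefficient
\begin{equation}
\alpha_{\rm tw}=\frac{k_BT}{\sqrt2\,\hbar\,\omega^2\tau}.
\label{eq:alphatw}
\end{equation}
This expression contains only the temperature, the trap frequency and the area under the decay curve. By Eqs.~\ref{eq:main} and~\ref{eq:ratio}, it is related to the true central value $\alpha_0=\eta/(\hbar n_0)$ and to the central reduced temperature $\theta_0$ by
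\begin{equation}
0.982\,\alpha_0\leq\alpha_{\rm tw}\leq\alpha_0,\qquad
2.768\leq\frac{\alpha_{\rm tw}}{\theta_0^{3/2}}\leq2.817 .
\label{eq:law}
\end{equation}
Thus the measured quantity itself obeys the $T^{3/2}$ law, with a coefficient fixed to within 1.8\%. This remains true when an atom oscillates in the trap many times between collisions.

An experiment records the decay for a finite time, which corresponds to $\lambda>0$ in Eq.~\ref{eq:tau}. In this case we obtain
\begin{equation}
\lambda+\frac{\omega^2}{\lambda+\gamma_1}\;\leq\;\frac{1}{\tau(\lambda)}\;\leq\;
\lambda+\frac{\omega^2}{\lambda+\gamma}+\frac{\Delta\,\lambda\gamma^2}{(\lambda+\gamma)^2},
\label{eq:finite}
\end{equation}
where $\Delta$ depends only on the equilibrium profiles. At high temperature $\Delta=\pi/3-1$, and the two sides differ by less than 5\% for all $\lambda$ and $\omega$.

The high temperature result also tolerates departures from the ideal conditions~\cite{SOM}. Suppose that the initial angular velocity deviates from $\kappa z$ by a known function of $z$, of relative rms size $\varepsilon$. Using hydrodynamics to correct the area for this deviation adds a relative error of at most $0.52\,\varepsilon$, at any mean free path. If the wall is replaced by a radial harmonic potential of frequency $\omega_\perp$, then $\sqrt2$ becomes $2^{5/2}$ in Eq.~\ref{eq:alphatw}, and the lower bound in Eq.~\ref{eq:main} acquires a factor $1-3\pi\omega_\perp/(4\omega)$. A strongly oblate harmonic trap can therefore be used as well.

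These results are theoretical and concern linear response. They call for a new measurement and do not reanalyze the expansion data. Because the twist has vorticity, it must be driven by stirring or by a nonconservative force, and we have not designed that step. Eqs.~\ref{eq:main} and~\ref{eq:finite} allow for Pauli blocking and in-medium cross sections, but the 1.8\% figure is established only in the classical limit.

Near the superfluid transition, where the ratio of viscosity to entropy density is compared with the conjectured bound $\hbar/(4\pi k_B)$~\cite{Kovtun}, kinetic theory is not a controlled approximation. Eq.~\ref{eq:gamma}, however, applies to any normal fluid in the hydrodynamic regime. Reproducing an interacting equation of state by a mean field adds to the upper bound in Eq.~\ref{eq:main} only a convergent term of order $\omega^2$~\cite{SOM}. In the hydrodynamic limit, $G=\omega^2\tau\int dz\,P$, measured at fixed $T$ as a function of the central chemical potential, is an Abel transform of $P^2/\eta$. Its inverse,
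\begin{equation}
\frac{P^2(\mu,T)}{\eta(\mu,T)}=\frac{\omega}{\pi}\sqrt{\frac m2}\;\frac{\partial}{\partial\mu}\int_{-\infty}^{\mu}d\mu'\,\frac{G(\mu',T)}{\sqrt{\mu-\mu'}},
\end{equation}
gives the local viscosity of the normal phase without a cutoff radius. This would provide an independent test of the constant term in $\alpha(\theta)$, for which the expansion and box analyses give 0.25~\cite{BluhmHou} and 0.45~\cite{LiThomas}, respectively.

\begin{thebibliography}{99}

\bibitem{Cao} C. Cao, E. Elliott, J. Joseph, H. Wu, J. Petricka, T. Sch\"afer, J. E. Thomas, \emph{Science} \textbf{331}, 58 (2011).

\bibitem{BruunSmith} G. M. Bruun, H. Smith, \emph{Phys. Rev. A} \textbf{72}, 043605 (2005); \emph{Phys. Rev. A} \textbf{75}, 043612 (2007).

\bibitem{SchaferChafin} T. Sch\"afer, C. Chafin, \emph{Lect. Notes Phys.} \textbf{836}, 375 (2012).

\bibitem{BluhmSchafer} M. Bluhm, T. Sch\"afer, \emph{Phys. Rev. Lett.} \textbf{116}, 115301 (2016). The simulations are those of P.-A. Pantel, D. Davesne, M. Urban, \emph{Phys. Rev. A} \textbf{91}, 013627 (2015).

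\bibitem{BluhmHou} M. Bluhm, J. Hou, T. Sch\"afer, \emph{Phys. Rev. Lett.} \textbf{119}, 065302 (2017). We have converted their coefficient $0.265\pm0.02$ of $(mk_BT)^{3/2}/\hbar^2$.

\bibitem{LiThomas} X. Li, J. Huang, J. E. Thomas, arXiv:2402.14104 (2024).

\bibitem{SchaferSecond} T. Sch\"afer, \emph{Phys. Rev. A} \textbf{90}, 043633 (2014).

\bibitem{Mukherjee} B. Mukherjee \emph{et al.}, \emph{Phys. Rev. Lett.} \textbf{118}, 123401 (2017).

\bibitem{Vinas} X. Vi\~nas, R. Roth, P. Schuck, J. Wambach, arXiv:cond-mat/0106416 (2001).

\bibitem{Grasso} M. Grasso, M. Urban, X. Vi\~nas, arXiv:cond-mat/0407475 (2004). Related shear flows in a strongly anisotropic trap were proposed as a probe of viscosity, with a cutoff in the corona, by R. Samanta, R. Sharma, S. P. Trivedi, arXiv:1607.04799 (2016).

\bibitem{CollisionNote} We assume that $L$ acts only on $\mathbf{p}$ and depends on position only through the local chemical potential. It is symmetric, nonnegative and bounded, and it commutes with rotations and reflections of $\mathbf{p}$. Its null space at each point is spanned by $1$, $\mathbf{p}$ and $p^2$, and $\eta$ is finite. No spectral gap is assumed, since the unitary collision rate vanishes for fast atoms.

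\bibitem{SOM} Proofs are given in the Supporting Online Material below.

\bibitem{Variational} For variational treatments of the inhomogeneous Boltzmann equation based on the reversal of $\mathbf{p}$, see C. Cercignani, \emph{J. Stat. Phys.} \textbf{1}, 297 (1969), and A. Lucas, S. A. Hartnoll, \emph{Phys. Rev. B} \textbf{97}, 045105 (2018).

\bibitem{Moments} D. Gu\'ery-Odelin, F. Zambelli, J. Dalibard, S. Stringari, \emph{Phys. Rev. A} \textbf{60}, 4851 (1999); P. Massignan, G. M. Bruun, H. Smith, \emph{Phys. Rev. A} \textbf{71}, 033607 (2005). The method was applied to the decay of rotation by D. Gu\'ery-Odelin, \emph{Phys. Rev. A} \textbf{62}, 033607 (2000).

\bibitem{Jensen} H. H. Jensen, H. Smith, J. W. Wilkins, \emph{Phys. Rev.} \textbf{185}, 323 (1969).

\bibitem{PragerSynge} W. Prager, J. L. Synge, \emph{Quart. Appl. Math.} \textbf{5}, 241 (1947).

\end{thebibliography}

\newpage
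\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{Supporting Online Material}
\subsection*{Materials and Methods}

\paragraph{The twist sector.}
Let $r^2=x^2+y^2$, $\langle a,b\rangle=\int d^3\mathbf{x}\,(a,b)$ and $\|a\|^2=\langle a,a\rangle$. Free streaming with specular reflection preserves this norm, so $D^\dagger=-D$. Define $S=z\ell$ and $\Sigma=p_z\ell/m$. Then
\begin{equation}
D\Sigma=-\omega^2S,\qquad D[\Omega(z)\ell]=\Omega'\Sigma,\qquad L[\Omega(z)\ell]=0 .
\label{s:algebra}
\end{equation}
At each point $\ell=rp_\varphi$, so $\Sigma$ is $r$ times a rotated copy of $\Pi$. Using $(p_x,p_x)=mn$ and $P'=-m\omega^2zn$, we have
\begin{equation}
I\equiv\|\Sigma\|^2=\int d^3\mathbf{x}\,r^2P,\qquad
\langle\Sigma,L\Sigma\rangle=I\gamma_1,\qquad
\langle S,\Omega\ell\rangle=\frac{1}{\omega^2}\int d^3\mathbf{x}\,r^2P\,\Omega' .
\label{s:products}
\end{equation}
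In particular, $\|S\|^2=I/\omega^2$. In the cylinder, the radial integrals cancel from all ratios.

Let $\mathcal H$ be the space of square integrable functions $\ell\,F(z,p_z,p_\perp)$, where $p_\perp^2=p_x^2+p_y^2$ and $F$ changes sign under $(z,p_z)\to(-z,-p_z)$. It contains $S$ and $\Sigma$. The operator $L$ maps $\mathcal H$ into itself, because it is isotropic, independent of $r$ and even in $z$. Streaming conserves $\ell$ and $p_\perp$, also at the wall, and rotates the $(m\omega z,p_z)$ plane at the rate $\omega$. Only odd harmonics of this rotation occur in $\mathcal H$, so $\|D^{-1}\|=1/\omega$ there.

If $(D+L)h=g$ in $\mathcal H$, then $\|Lh\|^2\leq\|L\|\langle h,Lh\rangle=\|L\|\langle h,g\rangle$. Therefore
\[
\omega\|h\|\leq\|Dh\|\leq\|g\|+\left(\|L\|\,\|g\|\,\|h\|\right)^{1/2}.
\]
Thus $\|h\|$ is at most a constant times $\|g\|$. The same holds for the adjoint $-D+L$, so $D+L$ is invertible on $\mathcal H$. Since $W=\langle S,h\rangle$,
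\begin{equation}
\tau(\lambda)=R/\|S\|^2,\qquad R=\langle S,(\lambda+D+L)^{-1}S\rangle ,
\end{equation}
and the limit in Eq.~\ref{eq:tau} exists.

\paragraph{Variational principles.}
Put $A=\lambda+L$, and write $(A+D)^{-1}S=e+o$, with $e$ even and $o$ odd under $\mathbf{p}\to-\mathbf{p}$. The source $S$ is odd, $A$ preserves parity and $D$ reverses it. Hence
\begin{equation}
De+Ao=S,\qquad Do+Ae=0,\qquad R=\langle S,o\rangle=\langle e,Ae\rangle+\langle o,Ao\rangle .
\label{s:split}
\end{equation}
Suppose that an even $\tilde e$ and an odd $\tilde o$ satisfy $D\tilde e+A\tilde o=S$. Then $R=\langle D\tilde e+A\tilde o,o\rangle=\langle\tilde e,Ae\rangle+\langle\tilde o,Ao\rangle$. The Schwarz inequality gives, for $\lambda\geq0$,
\begin{equation}
R\leq\langle\tilde e,A\tilde e\rangle+\langle\tilde o,A\tilde o\rangle ,
\label{s:upper}
\end{equation}
with equality for the true solution. Next, any odd $\tilde o$ in the domain of $D$ satisfies $\langle S,\tilde o\rangle=-\langle e,D\tilde o\rangle+\langle o,A\tilde o\rangle$. The Schwarz inequality now gives, for $\lambda>0$,
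\begin{equation}
R\geq\frac{\langle S,\tilde o\rangle^2}{\langle\tilde o,A\tilde o\rangle+\langle D\tilde o,A^{-1}D\tilde o\rangle}.
\label{s:lower}
\end{equation}

\paragraph{Bounds on the relaxation time.}
In Eq.~\ref{s:upper}, take $\tilde e=-c\,\Sigma/\omega^2$ and $\tilde o=(1-c)S/\lambda$. By Eq.~\ref{s:algebra}, these are admissible for any constant $c$, and
\[
\tau(\lambda)\leq c^2\,\frac{\lambda+\gamma_1}{\omega^2}+\frac{(1-c)^2}{\lambda}.
\]
Minimizing over $c$ gives the left inequality of Eq.~\ref{eq:finite}.

For the right inequality, let $\eta_\lambda=(\Pi,A^{-1}\Pi)$, which increases to $\eta$ as $\lambda\to0$. The minimum of $(\phi,A\phi)$ subject to $(\Pi,\phi)=P$ is $P^2/\eta_\lambda$. Under this constraint, $(\phi,\phi)\geq P$ and $(\phi,L\phi)\geq P^2/\eta$. Therefore
\begin{equation}
\eta_\lambda\,(\lambda+P/\eta)\leq P .
\label{s:drude}
\end{equation}
Define $K(z)=\int_0^zdz'\,P/\eta$, which grows at most linearly because $P/\eta\leq\|L\|$. Eq.~\ref{s:products} gives $\langle S,K\ell\rangle=\gamma\|S\|^2$. We define $\Delta\geq0$ by $\|K\ell\|^2=(1+\Delta)\gamma^2\|S\|^2$. For $\tilde o=(\lambda z+K)\ell$,
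\begin{align*}
\langle S,\tilde o\rangle&=(\lambda+\gamma)\|S\|^2,\\
\langle\tilde o,A\tilde o\rangle&=\lambda\left[(\lambda+\gamma)^2+\Delta\gamma^2\right]\|S\|^2,\\
\langle D\tilde o,A^{-1}D\tilde o\rangle&=\int d^3\mathbf{x}\,r^2\,\eta_\lambda\,(\lambda+P/\eta)^2\leq\omega^2(\lambda+\gamma)\|S\|^2 .
\end{align*}
The last step uses Eq.~\ref{s:drude}. Substitution in Eq.~\ref{s:lower} completes the proof of Eq.~\ref{eq:finite}, and $\lambda\to0$ gives Eq.~\ref{eq:main}.

For a classical gas, $z$ in thermal units is a standard normal variable, and $K$ is proportional to its distribution function minus $1/2$. That function has variance $1/12$, and its covariance with the variable is $1/(2\sqrt\pi)$. Hence $1+\Delta=4\pi/12=\pi/3$.

\paragraph{Monotonicity and sharpness.}
Fix the temperature and the central density, and use $\omega z$ as the axial coordinate. Then $L$, $\hat D=D/\omega$ and $\hat S=\omega S$ are independent of $\omega$, and $\hat D\Sigma=-\hat S$. After rescaling $\tilde e$, Eq.~\ref{s:upper} at $\lambda=0$ reads
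\begin{equation}
\omega^2\tau=\min_{\hat D\tilde e+L\tilde o=\hat S}\;
\frac{\langle\tilde e,L\tilde e\rangle+\omega^2\langle\tilde o,L\tilde o\rangle}{\|\Sigma\|^2}.
\label{s:scaled}
\end{equation}
This is nondecreasing in $\omega$.

As $\omega\to0$, Eq.~\ref{s:scaled} tends to the infimum of $\langle\tilde e,L\tilde e\rangle/I$ over $\tilde e=\hat D^{-1}(\hat S-g)$, with $g$ odd and in the range of $L$. Since $\hat D^{-1}$ and $L$ are bounded, $g$ may be taken in the closure of that range. The closure consists of the functions in $\mathcal H$ that are orthogonal to every $\Omega(z)\ell$.

Take $\tilde e=-(\Sigma+d)$, where $d\in\mathcal H$ is even, lies in the domain of $D$, and carries no stress: $(\Sigma,d)=0$ at every point. Then $g=\hat Dd$ is admissible, because $\langle\Omega\ell,Dd\rangle=-\langle\Omega'\Sigma,d\rangle=0$ for smooth $\Omega$. Such $d$ are dense among the even functions that carry no stress. To see this, truncate in $z$, smooth, and subtract the local projection on $\Sigma$. We may therefore choose $\Sigma+d=P(\lambda+L)^{-1}\Sigma/\eta_\lambda$ for any $\lambda>0$, which gives
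\[
\langle\tilde e,L\tilde e\rangle\leq\int d^3\mathbf{x}\,r^2P^2/\eta_\lambda .
\]
The right side tends to $I\gamma$ as $\lambda\to0$. Together with Eq.~\ref{eq:main}, this proves that $\omega^2\tau\to\gamma$.

For the opposite limit, use $\tilde o=D^{-1}L\Sigma$ in Eq.~\ref{s:lower}. We have
\[
\langle S,\tilde o\rangle=\frac{I\gamma_1}{\omega^2},\qquad
\langle D\tilde o,A^{-1}D\tilde o\rangle\leq I\gamma_1,\qquad
\langle\tilde o,L\tilde o\rangle\leq\frac{\|L\|^2}{\omega^2}\,I\gamma_1 .
\]
Letting $\lambda\to0$ gives $\omega^2\tau\geq\gamma_1/(1+\|L\|^2/\omega^2)$. Hence $\omega^2\tau\to\gamma_1$ as $\omega\to\infty$.

\paragraph{Upper bound on the high temperature viscosity.}
Upper bounds on Boltzmann transport coefficients were studied in Ref.~\cite{Jensen}. Here we use a trial function on the space of colliding pairs. Measure velocities in units of $\sqrt{k_BT/m}$, and let $E$ denote the average over two independent Maxwellian velocities $\mathbf{v}$ and $\mathbf{v}_*$. The vectors $\mathbf{X}=(\mathbf{v}+\mathbf{v}_*)/\sqrt2$ and $\mathbf{Y}=(\mathbf{v}-\mathbf{v}_*)/\sqrt2$ are independent standard Gaussians. A unitary collision randomizes the direction of $\mathbf{Y}$ at a rate proportional to $1/\rho$, where $\rho=|\mathbf{Y}|$. Therefore $(\phi,L\phi)$ is proportional to
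\begin{equation}
Q(\phi)=E\left[\rho^{-1}(\Phi-\bar\Phi)^2\right],\qquad \Phi=\phi(\mathbf{v})+\phi(\mathbf{v}_*),
\end{equation}
where the bar denotes the average over the direction of $\mathbf{Y}$. The average of $1/\rho$ over $\mathbf{v}_*$ is at most $2/\sqrt\pi$, so
\begin{equation}
Q(\phi)\leq E[\Phi^2/\rho]\leq(8/\sqrt\pi)\,E[\phi^2].
\label{s:bounded}
\end{equation}
Thus $L$ is bounded, and it suffices to consider polynomial $\phi$.

Let $q(\mathbf{v})=v_xv_z$ and $c_k=E[q(\mathbf{Y})^2\rho^k]$. Gaussian integration gives
\begin{equation}
c_0=1,\qquad c_{-1}=\frac{16}{15\sqrt{2\pi}},\qquad c_{k+2}=(k+7)\,c_k\quad(k>-7).
\label{s:moments}
\end{equation}
For $\phi=q$, we have $\Phi-\bar\Phi=q(\mathbf{Y})$ and $Q=c_{-1}$. Eq.~\ref{eq:eta} then becomes
\[
\frac{\eta}{\eta_1}=c_{-1}\,\sup_\phi\frac{\left(E[q(\mathbf{v})\phi(\mathbf{v})]\right)^2}{Q(\phi)} .
\]
Suppose that $J(\mathbf{X},\mathbf{Y})$ satisfies $\bar J=0$ and $E[J\Phi]=E[q(\mathbf{v})\phi(\mathbf{v})]$ for all $\phi$. Applying the Schwarz inequality to $E[J(\Phi-\bar\Phi)]$ gives
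\begin{equation}
\eta/\eta_1\leq c_{-1}\,E[\rho J^2].
\label{s:dual}
\end{equation}
One admissible function is $J=q(\mathbf{Y})$, since its average over $\mathbf{v}_*$ is $q(\mathbf{v})/2$.

To improve on this choice, note that every $\Phi$ obeys $\partial_{X_i}\partial_{X_j}\Phi=\partial_{Y_i}\partial_{Y_j}\Phi$. Multiply this identity by a tensor $F_{ij}(\mathbf{Y})$, average, and integrate by parts. The result is $E[N\Phi]=0$, where
\begin{equation}
N=(X_iX_j-\delta_{ij})F_{ij}-e^{\rho^2/2}\,\partial_i\partial_j\left(e^{-\rho^2/2}F_{ij}\right).
\end{equation}
Here and below, repeated indices are summed, $\partial_i=\partial/\partial Y_i$ and $q=q(\mathbf{Y})$. We choose
\[
F_{ij}=\frac{3M_{ij}}{11\rho},\qquad
M_{ij}=\delta_{ij}\,q+Y_i\partial_jq+Y_j\partial_iq-\tfrac23\rho^2\,\partial_i\partial_jq .
\]
Since $F_{ij}$ is homogeneous of degree one, the integrations by parts produce no term at the origin. Direct calculation gives
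\[
\bar M_{ij}=0,\qquad M_{ii}=7q,\qquad Y_iY_jM_{ij}=\tfrac{11}{3}\rho^2q,\qquad \partial_jM_{ij}=\tfrac{14}{3}\partial_iq .
\]
For a radial function $g$, it follows that $\partial_i\partial_j(gM_{ij})=\frac{11}{3}\,q\,(g''+6g'/\rho)$. With $g=e^{-\rho^2/2}/\rho$, we obtain
\[
N=(X_iX_j-\delta_{ij})F_{ij}-q\,u(\rho),\qquad u=\rho-\frac5\rho-\frac{4}{\rho^3}.
\]
Thus $\bar N=0$, and $J=q+bN$ is admissible for every constant $b$.

Averaged over $\mathbf{X}$, the first term of $N$ has mean zero and mean square $2F_{ij}F_{ij}$. On the unit sphere, $M_{ij}M_{ij}=19q^2-\frac23|\nabla q|^2+\frac89$. The angular averages of $q^2$ and $|\nabla q|^2$ are $1/15$ and $2/3$, so that of $M_{ij}M_{ij}$ is $77/45$. Hence $2F_{ij}F_{ij}$ has the same angular average as $\frac{42}{11}q^2/\rho^2$. From Eq.~\ref{s:moments},
\begin{align*}
E[q^2\rho u]&=c_2-5c_0-4c_{-2}=7-5-\tfrac45=\tfrac65,\\
E[q^2\rho u^2]&=c_3-10c_1+17c_{-1}+40c_{-3}+16c_{-5}\\
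&=(48-60+17+10+2)\,c_{-1}=17\,c_{-1}.
\end{align*}
Collecting terms,
\[
E[\rho J^2]=6c_{-1}-\tfrac{12}{5}\,b+\tfrac{229}{11}\,c_{-1}b^2 .
\]
Minimizing over $b$ in Eq.~\ref{s:dual} gives
\[
\frac{\eta}{\eta_1}\leq6c_{-1}^2-\frac{36}{25}\cdot\frac{11}{229}=\frac{256}{75\pi}-\frac{396}{5725},
\]
which is the upper bound of Eq.~\ref{eq:ratio}.

\paragraph{Imperfect initial profile.}
Let $h(0)=\kappa S+h_1$, with $h_1=\Omega_1(z)\ell$ and $\|h_1\|=\varepsilon\|\kappa S\|$. By reflection symmetry, only the part of $\Omega_1$ that is odd in $z$ affects $W$. Eq.~\ref{s:split} gives $(-D+L)(o-e)=S$ at $\lambda=0$, so $h_1$ adds $\langle o,h_1\rangle$ to the area under $W(t)$. Hydrodynamics replaces $o$ by $o_H=K\ell/\omega^2$.

We bound the difference by the hypercircle method~\cite{PragerSynge}. Let $\psi=L^{1/2}e+L^{-1/2}Do_H$. We have $\|L^{-1/2}Do_H\|^2=I\gamma/\omega^4$ and $\langle e,Do_H\rangle=-\langle S,o_H\rangle=-I\gamma/\omega^4$. Since $\langle e,Le\rangle\leq R\leq I\gamma_1/\omega^4$, it follows that $\|\psi\|^2\leq I(\gamma_1-\gamma)/\omega^4$. Also $D(o_H-o)=L^{1/2}\psi$, so
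\[
\|o-o_H\|\leq\frac{\|S\|}{\omega^2}\sqrt{\|L\|\,(\gamma_1-\gamma)} .
\]
For the classical unitary gas, Eq.~\ref{s:bounded} gives
\[
\|L\|\leq\frac{8}{\sqrt\pi\,c_{-1}}\,\frac{n_0k_BT}{\eta_1}=15\,\gamma_1 .
\]
Relative to the main contribution $\kappa\gamma\|S\|^2/\omega^2$, the error is at most $\varepsilon\sqrt{15\gamma_1(\gamma_1-\gamma)}/\gamma<0.52\,\varepsilon$.

\paragraph{Radial harmonic confinement.}
For $\lambda>0$, Eqs.~\ref{s:upper} and~\ref{s:lower} hold on the full space of square integrable functions. In this paragraph and the next, the bounds apply to every limit point of $\tau(\lambda)$ as $\lambda\to0$.

Replace the wall by the potential $m\omega_\perp^2r^2/2$, and take the gas to be classical. Since $\ell$ is still conserved, Eq.~\ref{eq:identity} and the upper bound are unchanged, provided that $dz$ is replaced by $r^2d^3\mathbf{x}$ in Eq.~\ref{eq:gamma}. This gives $\gamma=n_0k_BT/(2^{5/2}\eta)$.

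For the lower bound, take $\tilde o=\Omega(r,z)\ell$, with $\Omega$ smooth and compactly supported. Then $D\tilde o$ is $r|\nabla\Omega|$ times a rotated copy of $\Pi$, and
\[
R\geq\frac{\left(\int d^3\mathbf{x}\,r^2P\,\partial_z\Omega\right)^2}{\omega^4\,\eta\int d^3\mathbf{x}\,r^2|\nabla\Omega|^2}.
\]
The measure $r^3dr\,dz$ is that of a five-dimensional space with four transverse directions. In that space, the optimal $\nabla\Omega$ is the longitudinal part of the vector field $P\hat{\mathbf{z}}$. The supremum therefore gives $\omega^2\tau\geq C\gamma$, where $C$ is the average of $k_z^2/k^2$ weighted by the squared Fourier transform of $P$. For the Gaussian profile, let $a=\omega_\perp/\omega$, and let $\xi\in\mathbb R$ and $\boldsymbol\zeta\in\mathbb R^4$ be standard normal variables. Bounding the density of $\xi$ by $1/\sqrt{2\pi}$, we find
\[
1-C=E\left[\frac{a^2|\boldsymbol\zeta|^2}{\xi^2+a^2|\boldsymbol\zeta|^2}\right]
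\leq\sqrt{\frac\pi2}\;a\,E|\boldsymbol\zeta|=\frac{3\pi a}{4}.
\]

\paragraph{Interacting equation of state.}
Return to the cylinder, and let the atoms move in a self-consistent potential $V(z)$ that reproduces the true density $n(z)$. The twist does not change the density, so it does not perturb $V$. The kinetic pressure $P_k=(\Pi,\Pi)$ obeys $P_k'=-nV'$, while the true pressure obeys $P'=-m\omega^2zn$. We set $\eta_1=P_k^2/(\Pi,L\Pi)$ and $w=P/P_k$, and we use the true pressure in $\gamma$ and $\gamma_1$.

The trial function $\tilde o=K\ell$ again gives $\omega^2\tau\geq\gamma$. For the upper bound, take $\tilde e=-w\Sigma/\omega^2$. The two equilibrium conditions give
\[
S-D\tilde e=\frac{w'}{\omega^2}\,\ell\left(\frac{p_z^2}{m^2}-\frac{P_k}{mn}\right),
\]
which carries no momentum. Let $\chi=p_x[p_z^2/m^2-P_k/(mn)]$, and let $B=(\chi,L^{-1}\chi)$ be the corresponding transport coefficient, which we assume to be bounded. Like $\eta$, it becomes independent of density in the classical limit. With $\tilde o=A^{-1}(S-D\tilde e)$, Eq.~\ref{s:upper} yields
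\begin{equation}
\gamma\;\leq\;\omega^2\tau\;\leq\;\gamma_1+\frac{\int dz\,B\,w'^2}{\int dz\,P}.
\end{equation}
By the virial expansion, $w-1$ vanishes in proportion to $n$ in the corona, so the last integral converges. At fixed temperature and central density, $w$ is a function of $\omega z$, and the added term is proportional to $\omega^2$.

\end{document}
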